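\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wb}{\overline{W}}

\title[Multifractal spectrum of the hierarchical $H^{2|2}$ model]{Dimension and Multifractal Spectrum of the Continuum Limit of the Hierarchical $H^{2|2}$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fine structure of the random measure that Huang, Wang and Zeng obtained as the continuum limit of the $H^{2|2}$-model on the Dyson hierarchical lattice. At spectral dimension two and at every temperature, the measure is singular, has no atoms, and is exact dimensional, with a dimension given by an explicit integral. We find its Fourier dimension and its whole multifractal spectrum, which satisfies the symmetry predicted for critical states at Anderson transitions.

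We also find the spectrum in all other spectral dimensions. For arbitrary hierarchical weights, two explicit series separate the absolutely continuous, singular continuous and atomic parts of the measure.
\end{abstract}

\maketitle

\section{Introduction}
Critical eigenfunctions at an Anderson transition are expected to be multifractal: their mass scales with a continuum of local exponents, each attained on a set of its own dimension. Mirlin, Fyodorov, Mildenberger and Evers~\cite{MFME} predicted that the spectrum of these dimensions obeys an exact symmetry. The $H^{2|2}$-model~\cite{Z,DSZ} is a simplified field theory of this transition in which such questions can be studied rigorously. Its effective field $u$ is also the random environment of the Vertex Reinforced Jump Process (VRJP)~\cite{ST}.

We consider the model on the \emph{Dyson hierarchical lattice}. Two sites at hierarchical distance $d$ interact with weight $\Wb(2\rho)^{-d}$, where $\Wb>0$ and $\rho>1$, and the spectral dimension is $d_s=2\log2/\log\rho$. Disertori, Merkl and Rolles~\cite{DMR} found that the model can be coarse-grained exactly. Huang, Wang and Zeng~\cite{HWZ} reversed this operation and obtained a random measure $\m$ on the unit interval as the limit of the measures $e^{u}dx$. Their main theorem concerns the scale invariant case $d_s=2$. It says that $\m$ is singular if the VRJP is recurrent, and has an absolutely continuous component if the VRJP is transient. Wang and Zeng~\cite{WZ} proved recurrence for small $\Wb$. In~\cite{HWZ} the first alternative is conjectured to hold for all $\Wb$, the existence of atoms is left open, and the dimension of $\m$ is not addressed.

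We replace this alternative by an unconditional description of $\m$. Say that $\m$ has local dimension $\alpha$ at $x$ if $\m(B(x,r))=r^{\alpha+o(1)}$ as $r\to0$.

\medskip
\noindent{\bf Theorem (Informal).} Let $d_s=2$ and $\Wb>0$. The following statements hold almost surely.
\begin{itemize}
\item The measure $\m$ is singular and has no atoms. At $\m$-almost every point its local dimension is
\[
D(\Wb)=\frac1{\log2}\int_0^\infty\frac{1-e^{-\Wb s(s+3)/2}}{(s+1)(s+2)}\,ds\in(0,1).
\]
\item The local dimensions of $\m$ fill a deterministic interval $[\alpha_-,\alpha_+]\subset(0,2)$. Simultaneously for all $\alpha$ in this interval, the points of local dimension $\alpha$ form a set of Hausdorff dimension $f(\alpha)$. The function $f$ is deterministic and strictly concave, and $f(2-\alpha)=f(\alpha)+1-\alpha$.
\item The Fourier dimension of $\m$ equals its correlation dimension, and lies in $(0,D(\Wb))$.
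\end{itemize}
If $d_s<2$, then $\m$ has a density bounded away from $0$ and $\infty$. If $d_s>2$, then $\m$ is purely atomic, and its spectrum of lower local dimensions is $\alpha/2$ on $[0,2]$.
\medskip

The precise statements are Theorems~\ref{th:type}, \ref{th:dim}, \ref{th:mf} and~\ref{th:off} and Corollary~\ref{co:fourier}. They hold on hierarchical lattices of any degree, and the first two allow arbitrary weights depending on both scale and position. The function $f$ is the Legendre transform of an exponent $\tau(q)$ defined by the spectral radius of an explicit integral operator. We do not have a closed formula for $\tau$, but for $q>1$ we give explicit bounds that are asymptotically sharp as $\Wb\to0$.

The main new ingredient is an exact solution of fine-graining along a point sampled from $\m$. Seen from such a point, the random potential is a continuous-state branching process with immigration, driven by the inverse Gaussian subordinator. Its branching mechanism becomes linear after a change of variable. This gives the entropy produced at each scale in closed form, together with the decorrelation and moment estimates that we need.

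Several other ideas are borrowed. Sampling a point from the measure goes back to Kahane and Peyri\`ere~\cite{KP}. The splitting law that appears below, that of $\frac12$-stable variables conditioned on their sum, is familiar from~\cite{AP,P}. For cascades with independent weights, the simultaneous computation of the spectrum, endpoints included, is carried out in~\cite{AB} by concatenating different regimes. The Fourier dimension of such cascades is found in~\cite{CLS,CHQW}. These results do not apply to $\m$, whose weights depend on an unbounded Markov variable. For the $H^{2|2}$-model on regular trees, multifractal scaling of moments is proved in~\cite{PW}.

Section~\ref{se:cascade} defines the model and solves the fine-graining step. Section~\ref{se:type} gives the Lebesgue decomposition and the dimension of $\m$. Section~\ref{se:mf} carries out the multifractal analysis at $d_s=2$, and Section~\ref{se:off} treats the other spectral dimensions.

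\section{Fine-graining of the $H^{2|2}$-model as a Markov cascade}\label{se:cascade}
This section recalls the construction of $\m$ and makes each step explicit. Its main outputs are Propositions~\ref{pr:spine} and~\ref{pr:entropy}.

\subsection{Definition of the model}
Fix an integer $L\ge2$. Let $\D_n$ be the set of intervals $[kL^{-n},(k+1)L^{-n})$ contained in $o=[0,1)$, and let $I_n(x)\in\D_n$ be the one containing $x$. Each $I\in\D_n$ has $L$ children in $\D_{n+1}$, and $I'$ denotes a generic child of $I$.

The parameters are a number $\kappa_o>0$ and a weight $w_I>0$ for every interval $I$. For distinct $I,J\in\D_n$ with smallest common ancestor $I\wedge J\in\D_k$, set
\[
W^{(n)}_{IJ}=L^{-2(n-k-1)}w_{I\wedge J},\qquad W^{(n)}_{II}=0,\qquad \eta^{(n)}_I=L^{-n}\kappa_o .
\]
The total weight $\kappa_I=\eta^{(n)}_I+\sum_JW^{(n)}_{IJ}$ satisfies
\begin{equation}\label{eq:kappa}
\kappa_{I'}=\kappa_I/L+(L-1)w_I .
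\end{equation}
The fine-graining of the Dyson lattice in~\cite[Section~3.3]{HWZ} is the case
\begin{equation}\label{eq:dyson}
L=2,\qquad w_I=\frac{\Wb}4\Big(\frac\rho2\Big)^n\ \text{ for }I\in\D_n,\qquad \kappa_o=\frac{\Wb}{2(\rho-1)} .
\end{equation}
We call the weights \emph{critical} if $w_I$ equals a constant $w$. In~\eqref{eq:dyson} this means $d_s=2$, and then $w=\Wb/4$.

We write $b=2\beta$ for the random potential. At level $n$, let $H=H^{(n)}=\operatorname{diag}(b)-W^{(n)}$ and $\eta=\eta^{(n)}$. The vector $b^{(n)}=(b_I)_{I\in\D_n}$ has density
\begin{equation}\label{eq:density}
(2\pi)^{-L^n/2}\,\frac{\mathbf 1_{\{H>0\}}}{\sqrt{\det H}}\,
\exp\Big(-\tfrac12\langle1,H1\rangle-\tfrac12\langle\eta,H^{-1}\eta\rangle+\langle1,\eta\rangle\Big).
\end{equation}
It is known~\cite{STZ,SZ} that this is a probability density, and that the marginal density of $b_I$ is
\begin{equation}\label{eq:marginal}
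(2\pi b)^{-1/2}e^{-(b-\kappa_I)^2/(2b)},\qquad b>0 .
\end{equation}
The effective field pinned at the boundary is $e^u=\psi=H^{-1}\eta$. Its entries are positive, and $b_I\psi_I\ge\eta_I$. We shall use the following well-known Ward identity.

\begin{lemm}\label{le:ward}
For measurable $F\ge0$ we have $\E[F(\psi_I)]=\E[\psi_IF(1/\psi_I)]$. In particular $\E[\psi_I]=1$ and $\E[\psi_I^q]=\E[\psi_I^{1-q}]$ for all $q\in\R$.
\end{lemm}
\begin{proof}
Condition on $(b_J)_{J\ne I}$ and let $\check b=1/H^{-1}(I,I)$. By the Schur complement formula, $\check b-b_I$ and $\det H/\check b$ are constants. Moreover $\psi_I=\check\eta/\check b$ for a constant $\check\eta>0$, and $\langle\eta,H^{-1}\eta\rangle-\check\eta^2/\check b$ is constant. So the conditional density of $\psi_I$ is proportional to $y^{-3/2}e^{-\check\eta(y+1/y)/2}$. Now substitute $1/y$ for $y$.
\end{proof}

\subsection{The law of one fine-graining step}
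The coarse-graining map of~\cite[Section~2.4]{HWZ} defines $b^{(n)}$ from $b^{(n+1)}$ by
\begin{equation}\label{eq:coarse}
a_{I'}=b_{I'}+w_I,\qquad \frac1{c_I}=\sum_{I'}\frac1{a_{I'}},\qquad c_I=\frac{b_I}{L^2}+w_I .
\end{equation}
The first two assertions below are from~\cite{DMR,HWZ}. The third identifies the reverse step. Let $Z$ be a standard Gaussian variable.

\begin{prop}\label{pr:split}
Let $b^{(n+1)}$ have the law~\eqref{eq:density} at level $n+1$. Then $b^{(n)}$ has this law at level $n$, and
\[
\psi_{I'}=Lp_{I'}\psi_I,\qquad\text{where}\quad p_{I'}=c_I/a_{I'} .
\]
Given $b^{(n)}$, the vectors $(1/a_{I'})_{I'\subset I}$, $I\in\D_n$, are independent. Each has the law of $L$ independent copies of $Z^{-2}$ conditioned to have sum $1/c_I$.
\end{prop}
\begin{proof}
Let $\mathsf A=\operatorname{diag}(a)$ and $\mathsf C=\operatorname{diag}(c)$. Let $\mathsf E$ be the child--parent incidence matrix, and put $\mathsf M=L^{-2}W^{(n)}+\operatorname{diag}(w)$. Then
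\[
H^{(n+1)}=\mathsf A-\mathsf E\mathsf M\mathsf E^t,\qquad H^{(n)}=L^2(\mathsf C-\mathsf M),\qquad \mathsf E^t\mathsf A^{-1}\mathsf E=\mathsf C^{-1}.
\]
Hence $H^{(n+1)}\mathsf A^{-1}\mathsf E\mathsf C=L^{-2}\mathsf EH^{(n)}$. Since $\eta^{(n+1)}=\mathsf E\eta^{(n)}/L$, this gives the formula for $\psi_{I'}$. It follows that $\langle\eta,\psi\rangle$ is the same at both levels.

For $a>0$, the space is the direct sum of $\ker\mathsf E^t$ and the range of $\mathsf A^{-1}\mathsf E\mathsf C$. These subspaces are orthogonal for the quadratic form of $H^{(n+1)}$, which reduces to that of $\mathsf A$ on the first and to that of $\mathsf C-\mathsf M$ on the second. Thus $H^{(n+1)}>0$ if and only if $a>0$ and $H^{(n)}>0$. Also $\det H^{(n+1)}=\det\mathsf A\det(\mathsf C-\mathsf M)/\det\mathsf C$. The density at level $n+1$ is therefore proportional to
\[
\mathbf 1_{\{H^{(n)}>0\}}\Big(\frac{\det\mathsf C}{\det H^{(n)}}\Big)^{1/2}e^{-\langle\eta^{(n)},\psi^{(n)}\rangle/2}\prod_{J\in\D_{n+1}}\mathbf 1_{\{a_J>0\}}a_J^{-1/2}e^{-a_J/2}.
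\]
Up to a constant, the last product is the density of independent copies of $Z^2$. The other factors depend only on $c$, which proves the third assertion. Under the product law $1/c_I$ is distributed as $L^2Z^{-2}$, by stability. So $c_I$ has density proportional to $c^{-1/2}e^{-L^2c/2}$ under that law, and multiplying by the other factors gives~\eqref{eq:density} at level $n$.
\end{proof}

The fine-graining coupling is the joint law $\PP$ of all levels under which~\eqref{eq:coarse} always holds. Put $\F_n=\sigma(b^{(n)})$, an increasing sequence of $\sigma$-fields. Given $\F_n$, the cascades below the intervals $I\in\D_n$ are independent, and the law of each depends on $\F_n$ only through $c_I$. The proportions $p_{I'}$ are exchangeable and sum to one. Hence $\psi_{I_n(x)}$ is a martingale, and
\[
\m(I)=L^{-n}\psi_I,\qquad I\in\D_n,
\]
is additive, with $\E[\m(I)]=|I|$. Almost surely no mass is lost along any of the countably many nested sequences with empty intersection. So $\m$ extends to a Borel measure on $[0,1)$. It is the weak limit of $\m_n=\psi_{I_n(x)}dx$, and in the case~\eqref{eq:dyson} with $\rho=2$ it is the measure of~\cite{HWZ}.

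\subsection{The potential seen from a typical point}
For $x\in[0,1)$, let $\Q_x$ be the law with density $\psi_{I_n(x)}$ with respect to $\PP$ on $\F_n$, for every $n$. We write $\Q_x[\,\cdot\,]$ for its expectation. Testing against $\F_n$ and $\D_n$ shows that
\begin{equation}\label{eq:peyriere}
\PP(d\omega)\,\m(dx)=dx\,\Q_x(d\omega).
\end{equation}
When $x$ is fixed, $b_n,c_n,w_n,\kappa_n,\psi_n$ denote the values at $I_n(x)$, and $p_n=\m(I_{n+1}(x))/\m(I_n(x))$.

Let $T$ be the inverse Gaussian subordinator. The variable $T_s$ has mean $s$ and density $s(2\pi y^3)^{-1/2}e^{-(y-s)^2/(2y)}$, and
\[
\E[e^{-tT_s}]=e^{-s\ell(t)},\qquad \ell(t)=\sqrt{1+2t}-1,\qquad t\ge-\tfrac12 .
\]
For $z\ge0$ put $e_z(b)=e^{-(z+z^2/2)b}$, so that $\E[e_z(T_s)]=e^{-sz}$.

\begin{prop}\label{pr:spine}
Under $\Q_x$ we have
\[
p_n=\frac{c_n}{c_n+Y_n},\qquad b_{n+1}=\frac{b_n}{L^2}+Y_n,
\]
where, given $\F_n$, the variable $Y_n$ has the law of $T_{(L-1)c_n}$. Moreover,
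\begin{equation}\label{eq:linear}
\Q_x[e_z(b_{n+1})\mid\F_n]=e^{-(L-1)w_nz}\,e_{z/L}(b_n),
\end{equation}
and $b_n$ has the law of $T_{\kappa_n}$.
\end{prop}
\begin{proof}
The sum of $j$ copies of $Z^{-2}$ has density $j(2\pi y^3)^{-1/2}e^{-j^2/(2y)}$. By Proposition~\ref{pr:split}, the conditional density of $p_n$ under $\PP$, given $\F_n$ and $c_n=c$, is
\[
\frac{L-1}{L}\sqrt{\frac c{2\pi}}\,\big(p(1-p)\big)^{-3/2}\exp\Big(-\frac c2\Big(\frac1p+\frac{(L-1)^2}{1-p}-L^2\Big)\Big).
\]
Passing to $\Q_x$ multiplies it by $Lp$. The substitution $p=c/(c+y)$ then gives the density of $T_{(L-1)c}$. The formula for $b_{n+1}$ follows from $b_{n+1}+w_n=c_n/p_n$.

The left side of~\eqref{eq:linear} equals $\exp(-(z+z^2/2)b_n/L^2-(L-1)c_nz)$. Inserting $c_n=b_n/L^2+w_n$ gives the right side. Finally $\psi_0=\kappa_0/b_0$, so~\eqref{eq:marginal} shows that $b_0$ has the law of $T_{\kappa_0}$ under $\Q_x$. The claim for $b_n$ follows by induction from~\eqref{eq:linear} and~\eqref{eq:kappa}.
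\end{proof}

In particular,
\begin{equation}\label{eq:meanc}
\Q_x[c_n]=\kappa_n/L^2+w_n\le\kappa_{n+1}.
\end{equation}

\subsection{An entropy formula}
Define a measure of total mass $\log L$ on $(0,\infty)$ by
\[
\mu(ds)=\Big(\frac1{s+1}-\frac1{s+L}\Big)ds=\frac{(L-1)\,ds}{(s+1)(s+L)},
\]
and set
\begin{equation}\label{eq:h}
\Phi(c)=\int\big(1-e^{-2s(s+L)c}\big)\mu(ds),\qquad
h_I=\int\big(1-e^{-2s(s+L)w_I-2s\kappa_I/L}\big)\mu(ds).
\end{equation}
Splitting the first integral at $s=c^{-1/2}$ shows that $\Phi(c)\le C\min(1,\sqrt c)$. We write $h_n=h_{I_n(x)}$.

\begin{prop}\label{pr:entropy}
We have $\Q_x[-\log p_n\mid\F_n]=\Phi(c_n)$ and $\Q_x[-\log p_n]=h_n$.
\end{prop}
\begin{proof}
By Frullani's formula, the conditional expectation at $c_n=c$ is
\[
\lim_{\epsilon\to0}\Big(\int_\epsilon^\infty e^{-ct}\frac{dt}t-\int_\epsilon^\infty e^{-c(t+(L-1)\ell(t))}\frac{dt}t\Big).
\]
Substitute $t=2s(s+L)$ in the first integral and $t=2s(s+1)$ in the second, where then $\ell(t)=2s$. Both exponentials become $e^{-2s(s+L)c}$. The measures $dt/t$ become $(\frac1s+\frac1{s+L})ds$ and $(\frac1s+\frac1{s+1})ds$. The lower limits are asymptotic to $\epsilon/(2L)$ and $\epsilon/2$, and their difference contributes $\log L$. The limit is therefore $\log L-\int e^{-2s(s+L)c}\mu(ds)=\Phi(c)$. For the second formula, note that
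\begin{equation}\label{eq:expc}
e^{-2s(s+L)c_n}=e^{-2s(s+L)w_n}\,e_{2s/L}(b_n),
\end{equation}
and use the law of $b_n$.
\end{proof}

\section{Lebesgue decomposition and dimension of the limiting measure}\label{se:type}
Throughout this section the weights $w_I$ are arbitrary.

\subsection{A trichotomy}
Consider the deterministic Borel sets
\[
A_{\rm ac}=\Big\{x:\sum_n\frac1{\kappa_{I_n(x)}}<\infty\Big\},\qquad
A_{\rm pp}=\Big\{x:\sum_n\sqrt{w_{I_n(x)}}<\infty\Big\}.
\]
They are disjoint by~\eqref{eq:kappa}. Let $A_{\rm sc}$ be the complement of their union.

\begin{theo}\label{th:type}
Almost surely, $\m$ is equivalent to Lebesgue measure on $A_{\rm ac}$, purely atomic on $A_{\rm pp}$, and singular without atoms on $A_{\rm sc}$. In particular, for critical weights $\m$ is singular and has no atoms.
\end{theo}
\begin{proof}
\emph{Atoms.} We have $\m(\{x\})=\psi_0\prod_np_n$. If $x\in A_{\rm pp}$, then $\sum\sqrt{\kappa_n}<\infty$ by~\eqref{eq:kappa}. Jensen's inequality and~\eqref{eq:meanc} give $h_n\le C\sqrt{\kappa_{n+1}}$. So $\sum h_n<\infty$, and $\m(\{x\})>0$ holds $\Q_x$-almost surely.

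Suppose that $x\notin A_{\rm pp}$. Since $c_n\ge w_n$, there is $\epsilon>0$ such that
\[
\Q_x[1-e^{-Y_n/c_n}\mid\F_n]=1-e^{-(L-1)(\sqrt{c_n^2+2c_n}-c_n)}\ge\epsilon\min(1,\sqrt{w_n}).
\]
The conditional Borel--Cantelli lemma for bounded nonnegative variables gives $\sum Y_n/c_n=\infty$. Thus $\m(\{x\})=0$ holds $\Q_x$-almost surely. By~\eqref{eq:peyriere}, $\m$ is purely atomic on $A_{\rm pp}$ and has no atom elsewhere.

\emph{Absolute continuity.} For Lebesgue-almost every $x$, the sequence $\psi_n$ converges to the finite density $\psi_\infty(x)$ of the absolutely continuous part of $\m$. Since $\mu$ has density at most one,
\[
0\le\log L-h_n\le\int_0^\infty e^{-2s(Lw_n+\kappa_n/L)}ds\le\frac1{2\kappa_{n+1}} .
\]
So for $x\in A_{\rm ac}$ the sequence
\[
\E[\psi_n\log\psi_n]=\Q_x[\log\psi_0]+\sum_{k<n}(\log L-h_k)
\]
is bounded. The martingale is then uniformly integrable, and $\E[\psi_\infty(x)]=1$. Hence $\E\int_{A_{\rm ac}}\psi_\infty\,dx=\E[\m(A_{\rm ac})]$, and $\m$ has no singular part on $A_{\rm ac}$. By Lemma~\ref{le:ward}, $\E[-\log\psi_n]=\E[\psi_n\log\psi_n]$ is bounded too. As $\E[\log^+\psi_n]\le1$, Fatou's lemma gives $\psi_\infty(x)>0$ almost surely.

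\emph{Singularity.} Let $x\notin A_{\rm ac}$. We first show that $\sum(1+c_n)^{-1}=\infty$ holds $\Q_x$-almost surely. If the sum is at most $M$ on an event $G$, then the Cauchy--Schwarz inequality and~\eqref{eq:meanc} give
\[
M\ge\sum_n\Q_x\Big[\frac{\mathbf 1_G}{1+c_n}\Big]\ge\Q_x(G)^2\sum_n\frac1{1+\kappa_{n+1}} .
\]
This forces $\Q_x(G)=0$.

Given $c_n=c$, the ratio $\psi_n/\psi_{n+1}$ has the law of $U=(c+T_{(L-1)c})/(Lc)$, which has mean one. Put
\[
\varrho(c)=\E\sqrt U=1-\tfrac12\E[(\sqrt U-1)^2].
\]
This function is continuous and smaller than one. As $c\to0$, we have $U\to1/L$ in probability. As $c\to\infty$, the variable $\sqrt c(\sqrt U-1)$ has a nondegenerate Gaussian limit. Fatou's lemma therefore gives $1-\varrho(c)\ge\epsilon/(1+c)$ for some $\epsilon>0$, and so $\prod\varrho(c_n)=0$. The nonnegative $\Q_x$-martingale $\psi_n^{-1/2}/\prod_{k<n}\varrho(c_k)$ has a finite limit, whence $\psi_n\to\infty$. By~\eqref{eq:peyriere}, the restriction of $\m$ to the complement of $A_{\rm ac}$ is carried by the Lebesgue-null set where $\psi_n\to\infty$.
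\end{proof}

\begin{rema}
If $w_I=(n+1)^a$ on $\D_n$, then $\m$ is purely atomic for $a<-2$, singular without atoms for $-2\le a\le1$, and equivalent to Lebesgue measure for $a>1$. For critical weights, Theorem~\ref{th:type} excludes the second alternative in the main theorem of~\cite{HWZ}. By that theorem, the VRJP is recurrent at $d_s=2$. We shall not use this consequence.
\end{rema}

\subsection{The exact dimension}
Let $\underline\alpha(x)$ and $\overline\alpha(x)$ be the lower and upper limits of $\log\m(B(x,r))/\log r$ as $r\to0$, where $B(x,r)$ is the Euclidean ball.

\begin{theo}\label{th:dim}
Almost surely, for $\m$-almost every $x$,
\[
\underline\alpha(x)=\liminf_{n\to\infty}\frac1{n\log L}\sum_{k<n}h_{I_k(x)},\qquad
\overline\alpha(x)=\limsup_{n\to\infty}\frac1{n\log L}\sum_{k<n}h_{I_k(x)} .
\]
For critical weights both are equal to
\begin{equation}\label{eq:D}
D=\frac{L-1}{\log L}\int_0^\infty\frac{1-e^{-2ws(s+L+1)}}{(s+1)(s+L)}\,ds .
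\end{equation}
\end{theo}
\begin{proof}
Work under $\Q_x$. We have $\Q_x[\log^2p_n]=\E[Lp_n\log^2p_n]\le L$. So the martingale $\sum_{k<n}(\log p_k+\Phi(c_k))$ is $o(n)$ almost surely.

Next we show that the variables $\Phi(c_k)$ decorrelate, uniformly in the weights. For all $\kappa,t>0$,
\[
\operatorname{Var}(e^{-tT_\kappa})\le\kappa\big(2\ell(t)-\ell(2t)\big)e^{-\kappa\ell(2t)}\le\frac{2\ell(t)}{\ell(2t)}-1=\frac{1+\sqrt{1+4t}}{1+\sqrt{1+2t}}-1\le t .
\]
Hence $\operatorname{Var}(e_z(b_j))\le\min(1,z+z^2/2)\le2z$. Let $j\le k$. By~\eqref{eq:expc} and~\eqref{eq:linear}, the conditional expectation of $e^{-2s(s+L)c_k}$ given $\F_j$ is $e_z(b_j)$ times a constant in $(0,1]$, with $z=2sL^{j-k-1}$. Minkowski's inequality gives
\[
\big\|\Q_x[\Phi(c_k)\mid\F_j]-h_k\big\|_2\le2L^{(j-k)/2}\int\sqrt s\,\mu(ds)\le CL^{(j-k)/2}.
\]
As $\Phi$ is bounded, $\sum_{k<n}(\Phi(c_k)-h_k)$ has variance $O(n)$. By Chebyshev's inequality and the Borel--Cantelli lemma, it is $o(n)$ along the squares. It is then $o(n)$ along all integers, because its increments are bounded. Thus
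\[
\log\m(I_n(x))=-\sum_{k<n}h_k+o(n)\qquad\Q_x\text{-almost surely}.
\]
For Lebesgue-almost every $x$ we have $B(x,n^{-2}L^{-n})\subset I_n(x)\subset B(x,L^{-n})$ for large $n$. The first assertion now follows from~\eqref{eq:peyriere}. For critical weights $\kappa_n\to Lw$, so $h_n\to D\log L$.
\end{proof}

\begin{rema}
Taking $L=2$ and $w=\Wb/4$ gives the formula in the introduction. The function $D(\Wb)$ is analytic and increases strictly from $0$ to $1$, with
\[
D(\Wb)\sim\frac{\sqrt{\pi\Wb/2}}{\log2}\quad(\Wb\to0),\qquad 1-D(\Wb)\sim\frac1{3\Wb\log2}\quad(\Wb\to\infty).
\]
In particular, one sample of $\m$ on any interval determines the temperature.
\end{rema}

\section{Multifractal spectrum at the critical dimension}\label{se:mf}
We now assume that $w_I=w$ for all $I$. Put
\[
S_n(q)=\sum_{I\in\D_n}\m(I)^q,\qquad \pi_I=\frac{\m(I)}{\m(o)},\qquad K=[w,2w].
\]
For $c\ge w$, let $\PP^c$ be the law of the cascade started from $c_o=c$. Let $\Q^c$ be the law of the chain of Proposition~\ref{pr:spine},
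\[
c_{n+1}=w+(c_n+Y_n-w)/L^2,\qquad c_0=c,
\]
and write $\pi_n=p_0\cdots p_{n-1}$. For $F\ge0$ we have
\begin{equation}\label{eq:many}
\E^c\sum_{I\in\D_n}\pi_IF(\pi_I,c_I)=\Q^c[F(\pi_n,c_n)].
\end{equation}

\subsection{The transfer operator}
Let $\mathcal B$ be the Banach lattice of continuous functions $g$ on $[w,\infty)$ with $e^{-c}g(c)\to0$ at infinity, normed by $\sup e^{-c}|g(c)|$. For $q\in\R$ define
\[
\cL_qg(c)=\E^c\sum_{I\in\D_1}\pi_I^qg(c_I)=\Q^c[p_0^{q-1}g(c_1)].
\]
Let $r(q)$ be the spectral radius of $\cL_q$ on $\mathcal B$, and set $\tau(q)=-\log_Lr(q)$.

We use the following form of the Krein--Rutman theorem; see~\cite{dP} and~\cite[Section~V.5]{S}. If a compact positive operator on an infinite-dimensional Banach lattice has no nontrivial closed invariant ideal, then its spectral radius is positive and is an algebraically simple eigenvalue, with a quasi-interior eigenvector. In $\mathcal B$, quasi-interior means positive at every point.

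\begin{prop}\label{pr:operator}
The function $\tau$ is real analytic on $\R$, and $\E[S_n(q)]=L^{-n\tau(q)+o(n)}$ for every $q$.
\end{prop}
\begin{proof}
For $m\ge0$ we have $p_0^{-m}\le(1+Y_0/w)^m\le C_me^{Y_0/(4L^2)}$. Also $\Q^c[e^{tY_0}]\le e^{2t(L-1)c}$ for $0\le t\le1/2$. Take $t=5/(4L^2)$ and note that $(1+\frac52(L-1))/L^2\le7/8$. This gives
\begin{equation}\label{eq:drift}
\Q^c[p_0^{-m}e^{c_1}]\le C_m'e^{7c/8}.
\end{equation}
The density $k(c,c')$ of $c_1$ is continuous in $(c,c')$, and it is at most $Ce^{-2c'}$ when $c$ stays bounded. The factor $p_0=c/(L^2(c'-w)+w)$ is continuous, and its powers grow at most polynomially in $c'$. By dominated convergence, the image of the unit ball under $\cL_q$ is equicontinuous on compact sets. Together with~\eqref{eq:drift}, this shows that $\cL_q$ is compact on $\mathcal B$. Expanding $p_0^{q-1}$ in powers of $q-1$ and using~\eqref{eq:drift} shows that $q\mapsto\cL_q$ is entire in operator norm.

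A closed ideal of $\mathcal B$ consists of the functions vanishing on some closed set. If the ideal is invariant and this set contains $c$, then it contains the support $[w+(c-w)/L^2,\infty)$ of $k(c,\cdot)$. By iteration it is all of $[w,\infty)$. So $r(q)>0$ is a simple eigenvalue, with an eigenfunction $g_q>0$. The spectral radius is continuous on compact operators, and a simple isolated eigenvalue depends analytically on the parameter~\cite[Chapter~VII]{K}. Hence $r$ is analytic.

We have $\E[S_n(q)]=\E[\psi_o^q\,\cL_q^n1(c_o)]$, and $\E[\psi_o^qe^{c_o}]<\infty$ by~\eqref{eq:marginal}. The upper bound on $\E[S_n(q)]$ follows from
\begin{equation}\label{eq:gelfand}
\cL_q^n1(c)\le\|\cL_q^n\|e^c=L^{-n\tau(q)+o(n)}e^c .
\end{equation}

For the lower bound, let $\widetilde\Q^c$ be the Markov chain whose first $n$ steps have density $r(q)^{-n}\pi_n^{q-1}g_q(c_n)/g_q(c)$ with respect to $\Q^c$. The continuous function $V(c)=e^c/g_q(c)$ tends to infinity. By~\eqref{eq:drift},
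\[
\widetilde\Q^c[V(c_1)]\le Ce^{-c/8}V(c)\le V(c)/2+C'.
\]
So $\widetilde\Q^c[V(c_n)]$ is bounded uniformly in $n$ and $c\in K$. There are therefore $R$ and $C$, depending on $q$, such that for all $n$ and $c\in K$,
\begin{equation}\label{eq:tilt}
\widetilde\Q^c(c_n\le R)\ge\tfrac34,\qquad
C^{-1}\widetilde\Q^c(G)\le L^{n\tau(q)}\,\Q^c[\pi_n^{q-1}\mathbf 1_G]\le C\,\widetilde\Q^c(G).
\end{equation}
Here $G\subset\{c_n\le R\}$ is any event determined by the first $n$ steps. Taking $G=\{c_n\le R\}$ proves the lower bound, since $\PP(c_o\in K)>0$.
\end{proof}

\subsection{Properties of the exponents}
For $q>1$ put
\[
\lambda_q(c)=\Q^c[p_0^{q-1}]=\frac1{\Gamma(q-1)}\int_0^\infty t^{q-2}e^{-t-(L-1)(\sqrt{c^2+2tc}-c)}\,dt .
\]
This is a decreasing function of $c$. By Proposition~\ref{pr:spine} with $\kappa_o=Lw$, the law of $c_*=w+T_{Lw}/L^2$ is stationary for the chain $(c_n)$.

\begin{prop}\label{pr:tau}
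The function $\tau$ is strictly concave, with $\tau(0)=-1$, $\tau(1)=0$, $\tau'(1)=D$ and
\begin{equation}\label{eq:sym}
\tau(q)-\tau(1-q)=2q-1 .
\end{equation}
Its derivative maps $\R$ onto $(0,2)$, and $\tau(q)\to\infty$ as $q\to\infty$. For $q>1$,
\begin{equation}\label{eq:bounds}
-\log\lambda_q(w)\le\tau(q)\log L\le-\E[\log\lambda_q(c_*)].
\end{equation}
\end{prop}
\begin{proof}
Concavity follows from H\"older's inequality. The values at $0$ and $1$ are clear, and~\eqref{eq:sym} follows from Lemma~\ref{le:ward}. By Jensen's inequality,
\[
\E[S_n(q)]=\Q_x[\m(I_n(x))^{q-1}]\ge\exp\big((q-1)\Q_x[\log\m(I_n(x))]\big).
\]
Proposition~\ref{pr:entropy} then gives $\tau(q)\le(q-1)D$, with equality at $q=1$. Thus $\tau'(1)=D$ and $\tau'(0)=2-D\ne D$. An analytic concave function that is not affine is strictly concave.

The first bound in~\eqref{eq:bounds} follows from $\cL_q^n1\le\lambda_q(w)^n$. For the second, let $(\hat c_n)$ start from $w$ and have the transition law of $(c_n)$ reweighted by $p_0^{q-1}/\lambda_q(c_0)$. The weight decreases in $c_1$, and the original transition law increases stochastically in $c_0$. By induction, each $\hat c_n$ is stochastically smaller than $c_*$. Jensen's inequality gives
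\[
\cL_q^n1(w)=\E\prod_{k<n}\lambda_q(\hat c_k)\ge\exp\big(n\,\E[\log\lambda_q(c_*)]\big),
\]
and we conclude by~\eqref{eq:gelfand}.

Let $q\to\infty$. Then $\lambda_q(w)\to0$, so $\tau(q)\to\infty$. Also $\lambda_q(c)^{1/q}\to1$ for every $c$, because $Y_0$ takes arbitrarily small values. By Jensen's inequality,
\begin{equation}\label{eq:dom}
0\le-\log\lambda_q(c)\le(q-1)\Phi(c)\le C(q-1)\min(1,\sqrt c).
\end{equation}
Dominated convergence in~\eqref{eq:bounds} gives $\tau(q)=o(q)$. Hence $\tau'(+\infty)=0$, and $\tau'(-\infty)=2$ by~\eqref{eq:sym}.
\end{proof}

\begin{rema}
Being analytic and not affine, with bounded derivative, $\tau$ is not quadratic on any interval. This separates $\m$ from Gaussian multiplicative chaos. In addition, for each $q>1$,
\[
\tau(q)\sim\frac{(L-1)\sqrt{2w}}{\log L}\,\frac{\Gamma(q-\frac12)}{\Gamma(q-1)}\qquad(w\to0).
\]
Indeed, $-\log\lambda_q(c)\sim(L-1)\sqrt{2c}\,\Gamma(q-\frac12)/\Gamma(q-1)$ as $c\to0$. The ratio $c_*/w$ has bounded mean and tends to one in probability. By~\eqref{eq:dom}, the two bounds in~\eqref{eq:bounds} are then equivalent. The same ratio of Gamma functions is predicted for critical random matrices at strong disorder~\cite{ME,FOR}.
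\end{rema}

Define
\[
f(\alpha)=\inf_{q\in\R}\big(q\alpha-\tau(q)\big).
\]
By Proposition~\ref{pr:tau}, $f$ is continuous and strictly concave on $(0,2)$, and $f(\tau'(q))=q\tau'(q)-\tau(q)$. It satisfies
\[
f(2-\alpha)=f(\alpha)+1-\alpha,\qquad f(D)=D,\qquad \max f=f(2-D)=1 .
\]
It tends to $-\infty$ at $0$, since $\tau$ is unbounded above, and at $2$ by symmetry. So $f$ has exactly two zeros, and
\[
0<\alpha_-<D<1<2-D<\alpha_+<2 .
\]
Define $q_-<0$ and $q_+>1$ by $\tau'(q_\pm)=\alpha_\mp$.

\subsection{Counting intervals of prescribed mass}
The \emph{heavy child} of $I$ is its child of largest mass, the leftmost one in case of a tie. It has $p_{I'}\ge1/L$. By~\eqref{eq:coarse} it satisfies $c_{I'}\le c_I/L+w(1-L^{-2})$, and hence
\begin{equation}\label{eq:heavy}
c_{I'}-\tfrac32w\le\big(c_I-\tfrac32w\big)/L .
\end{equation}
Following heavy children from $c_I\le R$, we thus reach $K$ in a number of steps bounded in terms of $R$, and then stay in $K$. Each step divides the mass by at most $L$.

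A descendant $J$ of $I$ lying $n$ generations below is called \emph{$(\alpha,\epsilon)$-regular} if
\[
c_J\in K\qquad\text{and}\qquad\big|\log_L(\m(J)/\m(I))+n\alpha\big|\le n\epsilon .
\]
Let $N_n(\alpha,\epsilon)$ be the number of such descendants of $o$ in $\D_n$.

\begin{lemm}\label{le:count}
For $\alpha\in(\alpha_-,\alpha_+)$ and $\epsilon>0$,
\[
\lim_{n\to\infty}\ \inf_{c\in K}\PP^c\big(N_n(\alpha,\epsilon)\ge L^{n(f(\alpha)-\epsilon)}\big)=1 .
\]
\end{lemm}
\begin{proof}
All estimates below are uniform in $c\in K$. Write $\alpha=\tau'(q)$, and let $\delta,t>0$. By~\eqref{eq:tilt} and~\eqref{eq:gelfand},
\[
\widetilde\Q^c\big(c_n\le R,\ \pi_n>L^{-n(\alpha-\delta)}\big)\le L^{n(t(\alpha-\delta)+\tau(q)-\tau(q+t))+o(n)} .
\]
This tends to zero if $t$ is small. Using $q-t$ treats the event $\pi_n<L^{-n(\alpha+\delta)}$ in the same way. So the event $G=\{c_n\le R,\ |\log_L\pi_n+n\alpha|\le n\delta\}$ has $\widetilde\Q^c(G)\ge1/2$ for large $n$. By~\eqref{eq:many} and~\eqref{eq:tilt}, the expected number of intervals of $\D_n$ satisfying the conditions in $G$ is
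\[
\Q^c[\pi_n^{-1}\mathbf 1_G]\ge L^{n(q\alpha-|q|\delta)}\,\Q^c[\pi_n^{q-1}\mathbf 1_G]\ge(2C)^{-1}L^{n(f(\alpha)-|q|\delta)} .
\]
A bounded number of heavy steps brings these intervals into $K$. As $\delta$ was arbitrary, we can now fix $0<\delta<\min(\epsilon,f(\alpha))$ and an integer $m$ such that
\[
\inf_{c\in K}\E^c[N_m(\alpha,\delta)]\ge2\Lambda,\qquad\text{where}\quad\Lambda=L^{m(f(\alpha)-\delta)}>1 .
\]

Start with $Z_0\ge M$ intervals of one generation, all with $c_I\in K$. Let $Z_{j+1}$ count the $(\alpha,\delta)$-regular descendants, $m$ generations below, of the intervals counted by $Z_j$. Given the past, $Z_{j+1}$ is a sum of $Z_j$ independent variables in $[0,L^m]$ with means at least $2\Lambda$. By Chebyshev's inequality, $Z_{j+1}<\Lambda Z_j$ has conditional probability at most $L^{2m}/Z_j$. Hence $Z_j\ge M\Lambda^j$ for all $j$, except with probability at most $L^{2m}/(M(1-\Lambda^{-1}))$.

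To produce the starting intervals, take $k$ with $L^k\ge M$. By~\eqref{eq:drift}, the mean of $\sum_{I\in\D_k}(\pi_I^{-1}+c_I)$ is bounded on $K$. So there is $R'$ such that, with probability at least $1-1/M$, all $I\in\D_k$ have $\pi_I\ge1/R'$ and $c_I\le R'$. A fixed number of heavy steps brings all of them into $K$. We then run the process $(Z_j)$, and reach generation $n$ by fewer than $m$ further heavy steps. The initial and final steps change masses by factors bounded independently of $n$. Since $\delta<\epsilon$, they are absorbed for large $n$. Letting $M\to\infty$ finishes the proof.
\end{proof}

\subsection{The multifractal spectrum}
For $\alpha\in[0,\infty]$ set
\[
E(\alpha)=\{x:\underline\alpha(x)=\overline\alpha(x)=\alpha\},\qquad\underline E(\alpha)=\{x:\underline\alpha(x)=\alpha\}.
\]

\begin{theo}\label{th:mf}
For critical weights, the following statements hold almost surely.
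\begin{enumerate}
\item For every $\alpha\in[\alpha_-,\alpha_+]$, the sets $E(\alpha)$ and $\underline E(\alpha)$ are nonempty and have Hausdorff dimension $f(\alpha)$. For every other $\alpha$ they are empty.
\item For every $q\in\R$,
\[
\tau_\m(q):=-\lim_{n\to\infty}\frac1n\log_LS_n(q)=
\begin{cases}q\alpha_+&q\le q_-,\\ \tau(q)&q_-\le q\le q_+,\\ q\alpha_-&q\ge q_+.\end{cases}
\]
\end{enumerate}
\end{theo}
\begin{proof}
\emph{Upper bounds.} By Proposition~\ref{pr:operator} and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:first}
S_n(q)\le L^{-n\tau(q)+o(n)}
\end{equation}
for all rational $q$. H\"older's inequality and the continuity of $\tau$ extend this to all real $q$.

Let $x\in\underline E(\alpha)$ with $\alpha\le2-D$, and let $\alpha'>\alpha$. For infinitely many $n$, the point $x$ lies in or next to an interval $I\in\D_n$ with $\m(I)\ge L^{-n\alpha'}$. For any $q\ge0$ there are at most $L^{n(q\alpha'-\tau(q))+o(n)}$ such intervals. If instead $\alpha\ge2-D$ and $\alpha'<\alpha$, then $\m(I_n(x))\le L^{-n\alpha'}$ for all large $n$. The number of these intervals obeys the same bound for any $q\le0$. In both cases $\underline E(\alpha)$ is empty if $q\alpha'-\tau(q)<0$, and has dimension at most $q\alpha'-\tau(q)$ otherwise. Let $\alpha'\to\alpha$ and optimize over $q$, recalling that $\tau'(0)=2-D$. This gives the upper bounds and the emptiness in (1).

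\emph{One tree for all exponents.} By Lemma~\ref{le:count}, we can choose numbers $\epsilon_k\to0$, finite sets $\Theta_k\subset(\alpha_-,\alpha_+)$, and positive integers $m_k$ and $M_k(\alpha)$, $\alpha\in\Theta_k$, with these properties:
\begin{itemize}
\item[(a)] $\Theta_k$ is $\epsilon_k$-dense in $[\alpha_-,\alpha_+]$;
\item[(b)] $M_k(\alpha)\ge L^{m_k(f(\alpha)-\epsilon_k)}$ and $\sum_{\alpha\in\Theta_k}1/M_k(\alpha)\le1/2$;
\item[(c)] for each $c\in K$, with $\PP^c$-probability at least $7/8$, we have $N_{m_k}(\alpha,\epsilon_k)\ge4M_k(\alpha)+2$ for all $\alpha\in\Theta_k$.
\end{itemize}
To do so, apply the lemma with an accuracy smaller than $\epsilon_k$ and $\min_{\Theta_k}f$, and take $m_k$ large. By repeating each choice sufficiently often, we also arrange that $m_{k+1}=o(m_1+\dots+m_k)$.

Call $I$ \emph{$(k,0)$-good} if $c_I\in K$. Call it \emph{$(k,d+1)$-good} if $c_I\in K$ and, for every $\alpha\in\Theta_k$, it has at least $M_k(\alpha)$ descendants $m_k$ generations below that are $(\alpha,\epsilon_k)$-regular, are $(k+1,d)$-good, and share no endpoint with $I$. We claim that $o$ is $(k,d)$-good with $\PP^c$-probability at least $3/4$, for all $k,d$ and $c\in K$.

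We use induction on $d$. On the event in (c), select $4M_k(\alpha)$ regular descendants that share no endpoint with $o$. Given $\F_{m_k}$, they are independently $(k+1,d)$-good, each with probability at least $3/4$. By Chebyshev's inequality, fewer than $M_k(\alpha)$ of them are good with probability at most $1/(4M_k(\alpha))$. By (b) and (c), the total probability of failure is at most $1/8+1/8$. This proves the claim.

Call $I$ \emph{$k$-good} if it is $(k,d)$-good for all $d$. These events decrease in $d$, so the bound $3/4$ persists. Each generation is finite, so a $k$-good interval has the required numbers of $(k+1)$-good descendants. Now follow heavy children from all intervals of $\D_j$ until the first generation in which all $L^j$ lines are in $K$. By~\eqref{eq:heavy} this is a finite stopping time. The probability that none of the resulting intervals is $1$-good is at most $4^{-L^j}$. Letting $j\to\infty$, we see that a $1$-good interval exists almost surely.

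\emph{Lower bounds.} Fix a $1$-good interval, in generation $n_0$ say, and put $n_k=n_0+m_1+\dots+m_k$. The rest of the argument is deterministic. Given $\alpha\in[\alpha_-,\alpha_+]$, choose $\alpha_k\in\Theta_k$ tending to $\alpha$. At step $k$, keep inside each interval retained so far exactly $M_k(\alpha_k)$ of the $(k+1)$-good descendants provided for $\alpha_k$. In generation $n_k$ we then retain
\begin{equation}\label{eq:moran}
\text{at least }L^{n_k(f(\alpha)-o(1))}\text{ intervals, each of mass }L^{-n_k(\alpha+o(1))}.
\end{equation}
The condition on endpoints shows that the limit set $X$ is compact and nonempty, and that
\[
B(x,L^{-n_{k+1}})\subset I_{n_k}(x)\subset B(x,L^{-n_k}),\qquad x\in X .
\]
Since $n_{k+1}/n_k\to1$, we get $X\subset E(\alpha)$. Consider the probability measure on $X$ that gives equal mass to the retained intervals of each generation. By~\eqref{eq:moran}, it gives mass at most $r^{f(\alpha)-o(1)}$ to every ball of radius $r$. The mass distribution principle yields $\dim_HX\ge f(\alpha)$, which completes (1).

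\emph{Proof of (2).} Keeping only heavy children shows that $S_{n+1}(q)\ge L^{-|q|}S_n(q)$. With~\eqref{eq:moran}, this gives $S_n(q)\ge L^{n(f(\alpha)-q\alpha)-o(n)}$ for every $\alpha\in[\alpha_-,\alpha_+]$. Take $\alpha=\alpha_+$, $\tau'(q)$ or $\alpha_-$ in the three respective cases. The matching upper bound on $[q_-,q_+]$ is~\eqref{eq:first}. When $q/q_\pm\ge1$, use $S_n(q)\le S_n(q_\pm)^{q/q_\pm}$ and $\tau(q_\pm)=q_\pm\alpha_\mp$.
\end{proof}

\subsection{Fourier decay}
The correlation dimension of $\m$ is $\tau_\m(2)$. It lies in $(0,D)$, by strict concavity of $\tau$ and $q_+>1$. The Fourier dimension is the supremum of the $s\in[0,1]$ for which $|\widehat\m(t)|^2=O(|t|^{-s})$, where $\widehat\m(t)=\int e^{-itx}\m(dx)$.

\begin{coro}\label{co:fourier}
For critical weights, the Fourier dimension of $\m$ is almost surely $\tau_\m(2)$.
\end{coro}
\begin{proof}
If $s$ is positive and smaller than the Fourier dimension, then the energy $\iint|x-y|^{-s}\m(dx)\m(dy)$ is finite. It dominates $L^{ns}S_n(2)$, so $s\le\tau_\m(2)$.

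Conversely, for $t>0$ write $\widehat\m_{n+1}(t)-\widehat\m_n(t)=\sum_{I\in\D_n}\m(I)\zeta_I$, where
\[
\zeta_I=\sum_{I'}\Big(p_{I'}-\frac1L\Big)\frac1{|I'|}\int_{I'}e^{-itx}dx,\qquad|\zeta_I|\le C\min(tL^{-n},L^n/t).
\]
Given $\F_n$, the $\zeta_I$ are independent and centered. Let $t_k=\sqrt k$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely, for all large $k$ and all $n$,
\[
|\widehat\m_{n+1}(t_k)-\widehat\m_n(t_k)|\le C\sqrt{S_n(2)\log((n+2)k)}\,\min(t_kL^{-n},L^n/t_k).
\]
Let $0<s<\tau_\m(2)$, so that $S_n(2)=O(L^{-ns})$. Summing over $n$ and using $\widehat\m_0(t)=O(1/t)$ gives $\widehat\m(t_k)=O(t_k^{-s/2}\sqrt{\log t_k})$. This extends to all large $t$, because $\widehat\m$ is Lipschitz and $t_{k+1}-t_k\le1/t_k$.
\end{proof}

\section{Multifractal spectrum away from the critical dimension}\label{se:off}
Finally, let $w_I=w\theta^n$ for $I\in\D_n$, with $\theta\ne1$. On the Dyson lattice $\theta=\rho/2$. So $\theta>1$ corresponds to $d_s<2$, where fine-graining lowers the temperature, and $\theta<1$ corresponds to $d_s>2$.

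We use the mass transference principle~\cite{BV} in the following form. Let $0<s\le1$, $y_i\in[0,1]$ and $r_i\to0$. If $\limsup_iB(y_i,r_i^s)$ has full Lebesgue measure in $[0,1]$, then $\limsup_iB(y_i,r_i)$ has positive $s$-dimensional Hausdorff measure. The ubiquity argument below is modeled on Jaffard's treatment of L\'evy processes~\cite{J}.

\begin{theo}\label{th:off}
The following statements hold almost surely.
\begin{enumerate}
\item If $\theta>1$, then $\m$ has a density bounded away from $0$ and $\infty$. Its local dimension is $1$ everywhere.
\item If $\theta<1$, then $\m$ is purely atomic. For every $\alpha\in[0,2]$, the set $\underline E(\alpha)$ is nonempty and has Hausdorff dimension $\alpha/2$. It is empty for $\alpha>2$.
\end{enumerate}
\end{theo}
\begin{proof}
(1) Put $U_n=\psi_n/\psi_{n+1}$. Under $\Q_x$ we have $U_n-1=(Y_n-(L-1)c_n)/(Lc_n)$, and $c_n\ge w\theta^n$. So for every $m\ge1$, the conditional $m$-th absolute moment of $U_n-1$ is at most $C_m\theta^{-nm/2}$. The conditional law of $U_n$ under $\PP$ has density $U_n$ with respect to its conditional law under $\Q_x$. Therefore
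\[
\PP(|U_n-1|>\theta^{-n/4})\le C_m'\theta^{-nm/4}.
\]
Choose $m$ with $\theta^{m/4}>L$ and take a union bound over $\D_{n+1}$. By the Borel--Cantelli lemma, $\log\psi_{I_n(x)}$ converges uniformly in $x$.

(2) The measure is purely atomic by Theorem~\ref{th:type}, so $\underline E(0)$ is nonempty. The numbers $\kappa_I$ are bounded. By~\eqref{eq:marginal}, almost surely $b_I\le n^2$ for all $I\in\D_n$ and all large $n$. Since
\begin{equation}\label{eq:minmass}
\m(I)\ge\kappa_oL^{-2n}/b_I,
\end{equation}
we have $\underline\alpha\le2$ everywhere.

For the upper bound on dimensions, fix $q\in(\frac12,1)$ and $\epsilon>0$. The quantity $\Q_x[p_n^{q-1}\mid\F_n]$ is a function of $c_n$ alone. It is at most $L$, and it tends to one as $c_n\to0$, because $Y_n/c_n$ has constant mean and tends to zero in probability. So it is at most $1+\epsilon+Bc_n^q$ for some constant $B$. Put $a=c_n+Y_n$. Then $c_{n+1}^q\le(a/L^2)^q+w_{n+1}^q$ and
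\[
\Q_x[p_n^{q-1}(a/L^2)^q\mid\F_n]=L^{1-2q}c_n^q .
\]
Choose $A$ with $B+AL^{1-2q}\le A$, and let $g(c)=1+Ac^q$. We obtain
\[
\Q_x[p_n^{q-1}g(c_{n+1})\mid\F_n]\le(1+\epsilon+ALw_{n+1}^q)\,g(c_n).
\]
As $\epsilon$ is arbitrary, $\E[S_n(q)]\le L^{o(n)}$. Apply the first covering argument in the proof of Theorem~\ref{th:mf} and let $q\downarrow\frac12$. Almost surely,
\begin{equation}\label{eq:half}
\dim_H\{x:\underline\alpha(x)\le\alpha\}\le\alpha/2\qquad\text{for all }\alpha\ge0 .
\end{equation}

For the lower bound, follow heavy children $I=J_0\supset J_1\supset\cdots$ from $I\in\D_n$. Along this line $c_{J_{k+1}}\le c_{J_k}/L+w\theta^{n+k+1}$. The quantity $\log(\m(J_k)/\m(J_{k+1}))$ is at most the entropy $-\sum p\log p$ of the split of $J_k$. By Proposition~\ref{pr:entropy}, this entropy has conditional mean $\Phi(c_{J_k})\le C\sqrt{c_{J_k}}$. Summing over $k$, we see that the line shrinks to an atom $y_I\in I$, and that $\E[\log(\m(I)/\m(\{y_I\}))]$ is bounded uniformly in $I$.

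Call $I\in\D_n$ \emph{loaded} if $\m(\{y_I\})\ge L^{-2n}/n$. By the last bound, \eqref{eq:minmass} and~\eqref{eq:marginal}, this event has probability tending to one as $n\to\infty$. By Fatou's lemma and Fubini's theorem, almost surely Lebesgue-almost every point lies in infinitely many loaded intervals.

Let $\alpha\in(0,2]$, and apply the mass transference principle to the balls $B(y_I,L^{-2n/\alpha})$ with $I\in\D_n$ loaded, $n\ge1$. Their upper limit has positive $(\alpha/2)$-dimensional measure, and $\underline\alpha\le\alpha$ on it. The set $\{\underline\alpha<\alpha\}$ is null for this measure by~\eqref{eq:half}. Hence $\dim_H\underline E(\alpha)\ge\alpha/2$.
\end{proof}

\end{document}
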